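\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pres}[2]{\langle {#1}\;|\;{#2} \rangle}
\newcommand{\gpres}[1]{\langle {#1} \rangle}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Efficient Finite Metabelian Groups\\ Extending the Groups $J_n(m,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogley and Williams proved that, for $n=4$ or $6$ and coprime $m,k$, the two-generator two-relator group $J_n(m,k)$ is finite and metabelian. Its derived subgroup is either cyclic or $\Z_e\oplus\Z_e$, where $e$ has the form $2^j\pm1$ or $4^j\pm3^j$. We show that their two families come from two particular similarities of the Gaussian and Eisenstein lattices. We extend the structure and order results to all rational similarities of these lattices, obtaining infinitely many new two-parameter families of finite two-generator two-relator groups. We also show that every quotient $J/(J')^e$ of a finite group $J=J_4(m,k)$ has such a presentation. We then prove a converse: we determine exactly which automorphisms of $\Z_e\oplus\Z_e$ occur as the action of a cyclic abelianization on the derived subgroup of a finite two-generator two-relator group. In particular, the values of $e$ that occur are precisely the odd ones.
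\end{abstract}

\section{Introduction}\label{sec:intro}

If a finite group $G$ is presented with $d$ generators and $r$ relators, then its Schur multiplicator $H_2(G)=H_2(G,\Z)$ can be generated by $r-d$ elements. The group is \emph{efficient} if it has a presentation for which $r-d$ is the least number of generators of $H_2(G)$. Wamsley~\cite{Wamsley70} and Beyl~\cite{Beyl73} proved that finite metacyclic groups are efficient. This does not extend to all abelian-by-cyclic groups: Swan~\cite{Swan65} showed that the groups $\Z_7^r\rtimes\Z_3$ with scalar action have trivial multiplicator but are inefficient for large $r$. The first case beyond the metacyclic one is that of a derived subgroup $\Z_e\oplus\Z_e$ with cyclic quotient.

Efficient metabelian groups have mostly been found one family at a time. Examples occur among the groups $F^{a,b,c}$ of Campbell, Coxeter and Robertson~\cite{CCR77,HRS06} and the Fibonacci and Lucas number groups of~\cite{CR78}; see~\cite{HNO96} for further balanced presentations. While studying relative asphericity, Bogley and Williams~\cite{BW16} introduced the groups
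\[J_n(m,k)=\pres{t,y}{t^n,\ y^{m-k}t^3y^kt^2}\qquad(n=4\text{ or }6).\]
Take $m\geq1$ and $J=J_n(m,k)$. They showed~\cite[Theorems~B and~C]{BW16} that $J$ is finite and metabelian when $(m,k)=1$, that it is virtually free in general, and that $J/J'\cong\Z_{nm}$; they also found the orders. In the finite case $J'$ is either cyclic or $\Z_e\oplus\Z_e$ with $e=2^{m/2}\pm1$ or $4^{m/2}\pm3^{m/2}$. They treat the two values of $n$ by separate calculations, and they suggest that more general results should exist. The asphericity questions were taken further in~\cite{BEW19}, and related metacyclic groups were studied in~\cite{BW17}. Here we are concerned with the structure and efficiency results.

We begin with a common source for the two families. Let $n=3$, $4$ or $6$, let $\zeta=\exp(2\pi i/n)$, and let $\Oh=\Z[\zeta]$. Let $P$ be the group of motions of the plane generated by the translations $\tau_\lambda$ $(\lambda\in\Oh)$ and the rotation $c$ given by multiplication by $\zeta$, so that $c\tau_\lambda c^{-1}=\tau_{\zeta\lambda}$. Let $\alpha,\beta\in\Oh$ be non-zero, coprime, and not both units. For integers $m\geq1$ and $k$, consider the group defined by the relative presentation
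\[\Lambda_n(\alpha,\beta;m,k)=\pres{P,y}{y^m=c,\ \ y^k\tau_\beta y^{-k}=\tau_\alpha}.\]
Thus $y^k$ imitates the similarity given by multiplication by $\alpha/\beta$. When $(m,k)=1$ we put
\[\delta=\alpha^m-\zeta^k\beta^m,\qquad A=\Oh/(\delta).\]

\begin{maintheorem}\label{mainthm:structure}
Let $\Lambda=\Lambda_n(\alpha,\beta;m,k)$.
\begin{itemize}
\item[(a)] If $(m,k)=1$, then $\delta\neq0$ and $\Lambda\cong A\rtimes_\theta\Z_{nm}$, where $y$ acts as multiplication by the unique unit $\theta\in A$ with $\theta^m=\zeta$ and $\theta^k=\alpha/\beta$. So $\Lambda$ is finite and metabelian, of order $nm|\delta|^2$, and
\[|\delta|^2=|\alpha|^{2m}+|\beta|^{2m}-2|\alpha\beta|^m\cos\big(m\arg(\alpha/\beta)-2\pi k/n\big).\]
\item[(b)] If $(m,k)=d>1$, then $\Lambda\cong K\rtimes\Z_{nm}$, where $K$ is the free product of $d$ copies of the finite abelian group $A$ belonging to $(m/d,k/d)$. So $\Lambda$ is virtually free.
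\item[(c)] $J_4(m,k)\cong\Lambda_4(1,1-i;m,k)$ and $J_6(m,k)\cong\Lambda_6(2\zeta,1+\zeta;m,k)$.
\end{itemize}
\end{maintheorem}

The order formulas of~\cite[Theorem~C]{BW16} are two instances of (a). The feature of the finite groups $J_n(m,k)$ that needs explaining is that two relators suffice. This too persists for infinitely many similarities.

\begin{maintheorem}\label{mainthm:tworelators}
Suppose that $(m,k)=1$ and that $\alpha\beta$ is not coprime to $n$ in $\Oh$. Put $\rho=1$ if $n=3$, or if $n=6$ and $2\mid\alpha\beta$; put $\rho=2$ otherwise. Let $e$ be the largest integer dividing $\delta$, and let $g=(e,|\alpha|^2-|\beta|^2)$. Then the group $G=A\rtimes_\theta\Z_{\rho nm}$ is efficient and $H_2(G)\cong\Z_g$. Moreover, $G$ has a covering group, of order $g\rho nm|\delta|^2$, with the two-generator two-relator presentation~\eqref{eq:tworelators} below.
\end{maintheorem}

If $|\alpha|^2-|\beta|^2=\pm1$, then $g=1$ and $G$ itself has a two-generator two-relator presentation for all coprime $m,k$. For $J_4$ and $J_6$ the two norms are $1,2$ and $4,3$. There are infinitely many other solutions, such as $\alpha=2j\sqrt{-3}$, $\beta=1+\alpha$ with $j\geq1$ and $n=3$ or $6$. Each of these gives a two-parameter family of finite two-generator two-relator groups $\Lambda_n(\alpha,\beta;m,k)$.

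The presentation of $J_4(m,k)$ can also be deformed while keeping its length four relator. In the next theorem, $E=0$ gives $J_4(m,k)$.

\begin{maintheorem}\label{mainthm:quotients}
Let $J=J_4(m,k)$, where $m\geq1$ and $(m,k)=1$. If $(E-4,2^m-1)=1$, then
\[\pres{t,y}{t^4=(ty^m)^E,\ \ y^{m-k}t^{-1}y^kt^2=1}\cong J/(J')^E.\]
Consequently $J/(J')^e$ has a two-generator two-relator presentation for every $e\geq1$.
\end{maintheorem}

In~\cite{BW16} the derived subgroup $\Z_p\oplus\Z_p$ is obtained for Mersenne primes and other primes of special form, whose infinitude is only conjectured. Theorem~\ref{mainthm:quotients} yields it for every prime $p\equiv3$ mod~$4$, in a group with trivial centre (Corollary~\ref{cor:Frobenius}).

These results raise the converse question of which groups with the structure of the non-metacyclic $J_n(m,k)$ are efficient.

\begin{maintheorem}\label{mainthm:efficient}
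Let $G$ be a finite two-generator group such that $G/G'$ is cyclic and $G'\cong\Z_e\oplus\Z_e$, where $e\geq3$ is odd.
\begin{itemize}
\item[(a)] The multiplicator of $G$ is cyclic and $G$ has a two-generator three-relator presentation. So $G$ is efficient if $H_2(G)\neq0$.
\item[(b)] If $H_2(G)=0$ and $e^2$ divides the order of the centre of $G$, then $G$ has a two-generator two-relator presentation.
\end{itemize}
\end{maintheorem}

The hypothesis on the centre places no restriction on the action of $G/G'$ on $G'$. We therefore obtain a complete description of the actions that occur.

\begin{maincorollary}\label{maincor:actions}
Let $e\geq2$ and let $T\in GL_2(\Z_e)$ have order $\mathrm{o}(T)$. The following are equivalent:
\begin{enumerate}
\item[1.] there is a finite two-generator two-relator group $G$ with $G'\cong\Z_e\oplus\Z_e$, whose abelianization is cyclic and has a generator acting on $G'$ as $T$;
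\item[2.] $T$ is not scalar modulo any prime divisor of $e$, and both $\det(T-1)$ and $\det(T)-1$ are units of $\Z_e$;
\item[3.] for every positive multiple $N$ of $e^2\,\mathrm{o}(T)$, the group $(\Z_e\oplus\Z_e)\rtimes_T\Z_N$ has derived subgroup $\Z_e\oplus\Z_e$ and has a two-generator two-relator presentation.
\end{enumerate}
Such a matrix $T$ exists if and only if $e$ is odd.
\end{maincorollary}

One would like to delete the hypothesis on the centre from Theorem~\ref{mainthm:efficient}(b). We have not been able to do this, and we do not know whether every group in Theorem~\ref{mainthm:efficient} is efficient. Likewise, when $\rho=2$, Theorem~\ref{mainthm:tworelators} concerns a central extension of $\Lambda$ by $\Z_2$ and not $\Lambda$ itself.

Several of our devices have precedents. The proof of Theorem~\ref{mainthm:structure}(a) is an $\Oh$-linear version of an observation of Pride~\cite{Pride87} that is also used in~\cite{BW16}, and part~(c) starts from the conjugacy relations in~\cite[Section~2]{BW16}. Equating two power relators, so that their common value becomes central, is a classical device; see for example~\cite{CR80}. A Baumslag--Solitar relation is used to replace a commutator relation in the work of Bridson and Tweedale~\cite{BT07}. The finiteness argument in Lemma~\ref{lem:finite} is in the spirit of those of Higman~\cite{Higman51} and Mennicke~\cite{Mennicke59}.

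The paper is arranged as follows. Section~\ref{sec:structure} contains the proof of Theorem~\ref{mainthm:structure}. In Section~\ref{sec:multiplicator} we compute multiplicators and prove Theorem~\ref{mainthm:tworelators}. Section~\ref{sec:quotients} treats the quotients of $J_4(m,k)$. In Section~\ref{sec:converse} we introduce a second family of two-relator groups, show that they are finite and metabelian, and deduce Theorem~\ref{mainthm:efficient} and Corollary~\ref{maincor:actions}.

\section{The groups $\Lambda_n(\alpha,\beta;m,k)$}\label{sec:structure}

Write $x=\tau_1$, so that $P=\gpres{x,c}$. For $n=3,4,6$ the group $P$ is the Euclidean triangle group of type $(3,3,3)$, $(2,4,4)$, $(2,3,6)$, respectively. We shall need to recognise this presentation on various generating pairs.

\begin{lemma}\label{lem:triangle}
Suppose that $u,v$ generate $P$ and that the orders of $u,v,uv$ form, in some order, the type of $P$. Then these three power relations define $P$.
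\end{lemma}

\begin{proof}
The three relations define a group isomorphic to $P$, which maps onto $P$. A non-trivial normal subgroup of $P$ contains a non-trivial translation, hence the translations by a non-zero ideal of $\Oh$, so it has finite index. Since $P$ is infinite, the surjection is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:structure}]
Killing the translations defines a retraction of $\Lambda$ onto $\gpres{y}\cong\Z_{nm}$. Its kernel $K$ is generated by the elements $\tau(j,\lambda)=y^j\tau_\lambda y^{-j}$, where $j\in\Z$ and $\lambda\in\Oh$. By the Reidemeister--Schreier process, $K$ has defining relations
\begin{equation}\label{eq:kernel}
\tau(j,\lambda+\mu)=\tau(j,\lambda)\tau(j,\mu),\qquad
\tau(j+m,\lambda)=\tau(j,\zeta\lambda),\qquad
\tau(j+k,\beta\lambda)=\tau(j,\alpha\lambda).
\end{equation}
Here the third relation is given for $\lambda=1$, and it follows for all $\lambda$ from the first two.

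(a) Since $\alpha,\beta$ are coprime and not both units, $\delta\neq0$ and both $\alpha$ and $\beta$ are units modulo $\delta$. Let $K_j=\{\tau(j,\lambda):\lambda\in\Oh\}$, which is a homomorphic image of the additive group $\Oh$. By~\eqref{eq:kernel},
\[\tau(j,\alpha^m\lambda)=\tau(j+mk,\beta^m\lambda)=\tau(j,\zeta^k\beta^m\lambda),\]
so $K_j$ is an image of $A$. As $\alpha$ and $\beta$ are units of $A$, the third relation gives $K_{j+k}=K_j$. The second gives $K_{j+m}=K_j$. Since $(m,k)=1$, it follows that $K=K_0$.

Choose integers $k',m'$ with $kk'+mm'=1$ and put $\theta=(\alpha/\beta)^{k'}\zeta^{m'}\in A$. The equation $(\alpha/\beta)^m=\zeta^k$ gives $\theta^m=\zeta$ and $\theta^k=\alpha/\beta$, and these equations determine $\theta$. The assignment $\tau(j,\lambda)\mapsto\theta^j\lambda$ respects~\eqref{eq:kernel}, so it defines a homomorphism of $K$ onto $A$. Hence $K\cong A$, with $y$ acting as $\theta$. Finally $|A|=|\delta|^2$, and the displayed formula is the cosine rule.

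(b) Each relation in~\eqref{eq:kernel} involves only one residue class of $j$ modulo $d$. The generators and relations for any one class are, after re-indexing, those for the parameters $(m/d,k/d)$. So $K$ is the stated free product.

(c) In $J=J_n(m,k)$ write $c=y^m$. The second relator can be rewritten in the two forms
\begin{equation}\label{eq:Jrelation}
y^{-k}t^3y^k=(t^2c)^{-1},\qquad y^kt^2y^{-k}=(ct^3)^{-1}.
\end{equation}
Hence $(t^2c)^4=(t^3c)^2=1$ if $n=4$, and $(t^2c)^2=(t^3c)^3=1$ if $n=6$. In $P$, put $t=xc^{-1}$ if $n=4$ and $t=xc$ if $n=6$. Then $t$ and $t^2c$ generate $P$, and the rotations $t$, $t^2c$, $t^3c$ have orders $4,4,2$ or $6,2,3$, respectively. By Lemma~\ref{lem:triangle}, $J$ is obtained from $P$ by adjoining $y$, the relation $y^m=c$, and the first relation of~\eqref{eq:Jrelation}.

If $n=4$, that relation is $y^{-k}ty^k=t^2c$, and $t^2c=\tau_{1-i}c^{-1}$. So it is equivalent to $y^k\tau_{1-i}y^{-k}=\tau_1$. If $n=6$, then $t^3=\tau_{2\zeta}c^3$ and $(t^2c)^{-1}=t^2c=\tau_{1+\zeta}c^3$. So it is equivalent to $y^k\tau_{1+\zeta}y^{-k}=\tau_{2\zeta}$.
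\end{proof}

\section{Multiplicators and two-relator presentations}\label{sec:multiplicator}

For a central subgroup $Z$ of a group $\Gamma$ we use the five-term exact sequence (see~\cite[Chapter~VII]{Brown82})
\begin{equation}\label{eq:fiveterm}
H_2(\Gamma)\to H_2(\Gamma/Z)\to Z\to\Gamma^{\mathrm{ab}}\to(\Gamma/Z)^{\mathrm{ab}}\to0.
\end{equation}
The multiplicators that we need are all given by the following standard calculation.

\begin{lemma}\label{lem:multiplicator}
Let $G$ be a finite group such that $B=G'$ is abelian and $G/B$ is cyclic of order $N$, generated by the image of $y$. Then $y-1$ acts invertibly on $B$, $G=B\rtimes\gpres{y}$, and $H_2(G)$ is the group of coinvariants of $y$ on the exterior square $B\wedge B$.
\end{lemma}

\begin{proof}
The group $G/[B,y]$ is central-by-cyclic, hence abelian. So $y-1$ is surjective on $B$, and therefore bijective. The element $y^N\in B$ is fixed by $y$, so it is trivial and the extension splits. Since $y-1$ is invertible, $H_j(\Z_N,B)=0$ for all $j$. Also $H_2(\Z_N)=0$. In the Lyndon--Hochschild--Serre spectral sequence the differentials leaving the bottom row vanish, because the extension splits. Thus $H_2(G)\cong H_0(\Z_N,H_2(B))$, and $H_2(B)=B\wedge B$.
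\end{proof}

Now assume the hypotheses of Theorem~\ref{mainthm:tworelators}. Every prime of $\Oh$ dividing $n$ is associate to one of the elements $\pi=1-\zeta^h$ in the following table.
\[\begin{array}{c|ccccc}
n&h&\Oh/(\pi)&r&\epsilon&\rho\\\hline
3&1&\F_3&3&1&1\\
6&3&\F_4&3&1&1\\
4&1&\F_2&2&-1&2\\
6&2&\F_3&2&-1&2
\end{array}\]
Choose the first row, for the given $n$, in which $\pi$ divides $\alpha\beta$. Then $\rho$ is as in the theorem. In each row $\zeta^{h+1}$ has order $r$, and $r(h+1)-\epsilon n=\rho n$.

The group $\Lambda$, the ideal $(\delta)$ and the number $g$ are unchanged if $(\alpha,\beta,k)$ is replaced by $(\beta,\alpha,-k)$, or if $\alpha$ and $\beta$ are multiplied by the same unit. Every non-zero class modulo $\pi$ contains a unit of $\Oh$. So we may assume that
\[\alpha=\pi\lambda,\qquad\beta=1+\pi\mu\qquad(\lambda,\mu\in\Oh).\]
In the free group on $x,y$ write $c=y^m$, and for integers $p,q$ let $w_{p+q\zeta}$ be the word $x^pcx^qc^{-1}$. Define
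\begin{equation}\label{eq:tworelators}
\Gamma=\pres{x,y}{(xc^{h+1})^r=c^{\epsilon n},\ \ (y^kw_\mu)\,xc^h\,(y^kw_\mu)^{-1}=w_\lambda c^hw_\lambda^{-1}}.
\end{equation}

\begin{lemma}\label{lem:central}
The subgroup $Z=\gpres{c^n}$ is central in $\Gamma$ and $\Gamma/Z\cong\Lambda$. The group $\Gamma^{\mathrm{ab}}$ is cyclic of order $\rho nm$, generated by the image of $y$, and $x\in\Gamma'$.
\end{lemma}

\begin{proof}
The element $c^n$ commutes with $y$ and, by the first relation, with $xc^{h+1}$. These two elements generate $\Gamma$. The second relation makes $xc^h$ conjugate to $c^h$. Hence in $\Gamma/Z$ we have
\[c^n=(xc^h)^{n/h}=(xc^{h+1})^r=1.\]
By Lemma~\ref{lem:triangle} these relations define $P$. In $P$ the word $w_\nu$ represents $\tau_\nu$, and
\[\tau_\mu\,xc^h\,\tau_\mu^{-1}=\tau_\beta c^h,\qquad\tau_\lambda c^h\tau_\lambda^{-1}=\tau_\alpha c^h.\]
So the second relation becomes $y^k\tau_\beta y^{-k}=\tau_\alpha$, and $\Gamma/Z\cong\Lambda$. In $\Gamma^{\mathrm{ab}}$ the second relation says that $x=1$, and the first then says that $c^{\rho n}=1$.
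\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:tworelators}]
By Lemma~\ref{lem:central} and Theorem~\ref{mainthm:structure}(a), $\Lambda'=A$ and $\Lambda^{\mathrm{ab}}\cong\Z_{nm}$. It follows that $G'=A$ as well. The Smith form of multiplication by $\delta$ gives $A\cong\Z_e\oplus\Z_{|\delta|^2/e}$. So $A\wedge A\cong\Z_e$, and multiplication by $\nu\in\Oh$ acts on this group as $|\nu|^2$. Thus $y^m$ acts trivially and $y^k$ acts as $|\alpha|^2/|\beta|^2$. Since $(m,k)=1$, Lemma~\ref{lem:multiplicator} gives $H_2(\Lambda)\cong H_2(G)\cong\Z_g$.

By~\eqref{eq:fiveterm}, $Z$ is finite, and hence so is $\Gamma$. Its presentation is balanced, so $H_2(\Gamma)=0$. Applying~\eqref{eq:fiveterm} again, the subgroup $Z\cap\Gamma'=\gpres{c^{\rho n}}$ has order $g$. The quotient $\Gamma/\gpres{c^{\rho n}}$ has derived subgroup $A$, on which $y$ acts as $\theta$, and it has abelianization $\Z_{\rho nm}$. By Lemma~\ref{lem:multiplicator} this quotient is $G$. So $\Gamma$ is a covering group of $G$. If $g=1$, then~\eqref{eq:tworelators} presents $G$. If $g>1$, then adding the relator $c^{\rho n}$ gives an efficient presentation of $G$.
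\end{proof}

\section{Quotients of $J_4(m,k)$}\label{sec:quotients}

Let $J=J_4(m,k)$ with $m\geq1$ and $(m,k)=1$. By Theorem~\ref{mainthm:structure} and Lemma~\ref{lem:central},
\[J'=A=\Z[i]/(\delta),\qquad\delta=1-i^k(1-i)^m.\]
The group $A$ has odd order, and it is generated over $\Z[i]$ by $x=tc$, where $c=y^m$.

\begin{proof}[Proof of Theorem~\ref{mainthm:quotients}]
Let $\Gamma$ be the group presented in the theorem. Put $c=y^m$, $x=tc$ and $Q=\gpres{t,c}=\gpres{t,x}$, and let $\psi(w)=y^{-k}wy^k$. The second relation says that $\psi(t)=t^2c$, so $\psi(Q)\leq Q$. Since $\psi^m$ is conjugation by $c^k\in Q$, we have $\psi(Q)=Q$. Thus $y^k$ and $y^m$ normalize $Q$, and $Q$ is normal in $\Gamma$.

The element $\kappa=t^4=x^E$ is central in $Q$, and so is its normal closure $Z$ in $\Gamma$. We have $\Gamma/Z\cong J/(J')^E$ and $Q/Z\cong\bar A\rtimes\Z_4$, where $\bar A=A/EA$ and $c$ acts as $i$. It remains to show that $\kappa=1$.

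Write $Q^{\mathrm{ab}}$ additively. There $\psi x=2x$, $\psi c=c$ and $\psi^m=1$, so $(2^m-1)x=0$. The first relation gives $(4-E)x=4c$. Applying $\psi$ gives $2(4-E)x=4c$, whence $(4-E)x=0$. The hypothesis on $E$ now implies that $x\in Q'$. Therefore $Z\leq Q'$ and $Q'/Z=\bar A$.

By~\eqref{eq:fiveterm} and Lemma~\ref{lem:multiplicator}, $Z$ is a quotient of $\bar A\wedge\bar A$. So $Z$ has odd order and exponent dividing $E$. The group $Q'$ has class at most two, so $w\mapsto w^E$ induces a homomorphism $\bar A\to Z$. This homomorphism commutes with conjugation by $c^2$, which inverts $\bar A$ and centralizes $Z$. Its image is therefore trivial, and $\kappa=x^E=1$.

For the last statement, let $e\geq1$. We want an integer $h$ prime to $|A|$ such that $eh-4$ is prime to $2^m-1$. Only odd primes are involved, and modulo each of them at most two classes of $h$ are excluded. So $h$ exists by the Chinese remainder theorem. For $E=eh$ we have $(J')^E=(J')^e$.
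\end{proof}

\begin{corollary}\label{cor:Frobenius}
Let $p\equiv3$ mod~$4$ be prime, and let $j$ be the least positive integer with $2^j\equiv\pm1$ mod~$p$. Then the subgroup $\F_{p^2}\rtimes\Z_{8j}$ of the affine group of $\F_{p^2}$ has a two-generator two-relator presentation.
\end{corollary}

\begin{proof}
The integer $j$ divides $(p-1)/2$, so it is odd. Put $m=2j$; then $\delta=1-i^{k-j}2^j$. Choose $k$ prime to $j$, and congruent to $j$ or $j+2$ modulo $4$, so that $p$ divides $\delta$. Then $(m,k)=1$ and $J/(J')^p\cong\F_{p^2}\rtimes\Z_{8j}$. The image of $\Z_{8j}$ in $\F_{p^2}^\times$ contains $i$ and $1-i$, hence also $2$. The subgroup $\gpres{i,2}$ has order $4j$ and lies in $\F_p\cup i\F_p$, so it does not contain $1-i$. Thus the action is faithful.
\end{proof}

\section{Groups with derived subgroup $\Z_e\oplus\Z_e$}\label{sec:converse}

Fix an odd integer $e\geq3$ and integers $a,b$, and put $s=e+1$ and $f(X)=X^2+bX+a$. In the next two lemmas $\Gamma$ is a group generated by elements $x,y$. We write $x_j=y^jxy^{-j}$ and $[u,v]=u^{-1}v^{-1}uv$, and we assume that
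\begin{equation}\label{eq:family}
x_1^{-1}x_0x_1=x_0^s\qquad\text{and}\qquad z=x_0^ax_1^bx_2\ \text{ commutes with }y.
\end{equation}
Thus $[x_j,x_{j+1}]=x_j^e$ and $z=x_j^ax_{j+1}^bx_{j+2}$ for all $j$. Let $L$ be the normal subgroup generated by the $x_j$.

\begin{lemma}\label{lem:finite}
The group $L$ is finite and soluble, and it is generated by any three consecutive $x_j$.
\end{lemma}

\begin{proof}
Put $B=\gpres{x_0,x_1}$ and $q=x_1^{-a}x_0^ax_1^b\in B$. Comparing two expressions for $z$ gives $q=x_2^bx_3x_2^{-1}$. Hence
\begin{equation}\label{eq:triangle}
q^{-1}x_2q=x_2^s,\qquad x_2^{-1}x_1x_2=x_1^s.
\end{equation}

We first show that $x$ has finite order. The group $B$ is a quotient of the Baumslag--Solitar group $\Z[1/s]\rtimes\Z$. Every non-trivial normal subgroup of that group meets $\Z[1/s]$ non-trivially, and so contains a non-trivial power of $x_0$. Suppose that $x$ has infinite order. Then $B\cong\Z[1/s]\rtimes\Z$. Let $\chi:B\to\Z$ be given by $\chi(x_0)=0$ and $\chi(x_1)=1$, and put $v=qx_1q^{-1}$. By~\eqref{eq:triangle},
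\[x_2^{-1}vx_2=q\,x_2^{-s}x_1x_2^s\,q^{-1}=v^{s^s}.\]
The element $w=x_1^{-1}v$ lies in $\ker\chi$, so $x_1^{-1}wx_1=w^s$. Conjugating this equation by $x_2$ gives
\[x_1^{-s}w'x_1^s=(w')^s,\qquad\text{where }w'=x_1^{-s}v^{s^s}\in B.\]
Applying $\chi$ gives $\chi(w')=0$, whereas $\chi(w')=s^s-s$. This contradiction shows that $x$ has finite order.

It follows that $B$ is finite and metacyclic. By~\eqref{eq:triangle}, $q$ normalizes $\gpres{x_2}$ and $\gpres{x_2}$ normalizes $\gpres{x_1}$. So $x_2$ normalizes each subgroup $q^j\gpres{x_1}q^{-j}$. These subgroups generate a subgroup $D\leq B$ that is normal in
\[L_1=\gpres{q,x_1,x_2}=\gpres{x_1,x_2,x_3}.\]
The quotient $L_1/D$ is an image of the finite metacyclic group $\gpres{q,x_2}$. Thus $L_1$ is finite and soluble. It contains $z$, and hence $x_4$. So $yL_1y^{-1}\leq L_1$, and equality holds because $L_1$ is finite. Therefore $L=L_1$, and conjugation by powers of $y$ gives the last assertion.
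\end{proof}

\begin{lemma}\label{lem:abelian}
Suppose that $af(1)$ is prime to $e$, and that
\begin{equation}\label{eq:primes}
\text{every prime dividing both $a-b$ and $s^e-1$ divides $e$.}
\end{equation}
Suppose also that one of the following holds:
\begin{itemize}
\item[(i)] $z=1$;
\item[(ii)] $a-1$ is prime to $e$ and $z=y^{eM}$, where $X^M-1$ lies in the ideal $(e,f)$ of $\Z[X]$.
\end{itemize}
Then $L$ is abelian, of exponent dividing $e$.
\end{lemma}

\begin{proof}
Since $x_j^e=[x_j,x_{j+1}]$, it suffices to show that $L'=1$. Suppose not. The hypotheses pass to quotients of $\Gamma$, so by Lemma~\ref{lem:finite} we may assume that $V=L'$ is a minimal normal subgroup of $\Gamma$. Then $V$ is an elementary abelian $\ell$-group for some prime $\ell$. Put $u_j=x_j^e=[x_j,x_{j+1}]\in V$.

Suppose first that $u_0=1$. Then $x_2$ commutes with $x_1$ and $x_3$, and hence with $x_0^a=x_1^ax_2^bx_3x_2^{-1}x_1^{-b}$. As $(a,e)=1$, it commutes with $x_0$. So $L=\gpres{x_0,x_1,x_2}$ is abelian, a contradiction. Thus $u_0$ has order $\ell$.

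The element $u_1=x_1^e$ centralizes $u_0$, so $\ell$ divides $s^e-1$. Since $e^2$ also divides $s^e-1$, so does $e\ell$. Conjugation by $u_0$ raises $x_{-1}$ to the power $s^e$, and $x_{-1}^{e\ell}=1$. Hence $u_0$ commutes with $x_{-1}$. It also commutes with $x_0$, and $x_1^{-1}u_0x_1=u_0^s$. Therefore $\gpres{u_0}$ is normal in $L=\gpres{x_{-1},x_0,x_1}$. We consider two cases.

\medskip\noindent\emph{Case 1: $\ell$ does not divide $e$.}
The group $L/V$ has order prime to $\ell$. By the theorems of Schur--Zassenhaus and Maschke, $L$ splits over $V$ and $\gpres{u_0}$ has an $L$-invariant complement in $V$. So $L$ acts by affine maps on the line $\F_\ell$, with $u_0$ acting as a non-trivial translation. An element acts as a translation precisely when it centralizes $u_0$. We calculate in this action.

The elements $x_{-1}$ and $x_0$ are translations, and $x_0\neq1$. They commute, so $x_{-1}^e=1$, and hence $x_{-1}=1$. Since $s\not\equiv1$ mod~$\ell$, the element $x_1$ has a unique fixed point $\xi$. The translation $u_1=x_1^e$ fixes $\xi$, so it is trivial. Thus $x_2$ commutes with $x_1$ and also fixes $\xi$. Evaluating both sides of
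\[x_{-1}^ax_0^bx_1=x_0^ax_1^bx_2\]
at $\xi$ gives $x_0^b(\xi)=x_0^a(\xi)$. So $\ell$ divides $a-b$, contrary to~\eqref{eq:primes}.

\medskip\noindent\emph{Case 2: $\ell$ divides $e$.}
Now $u_0$ is central in $L$. So are all the $u_j$, and they generate $V$ by minimality. Thus $L$ has class two. As $e$ is odd, $w\mapsto w^e$ is a homomorphism on $L$.

We claim that $z$ is central in $L$. This is clear under (i), so assume (ii). Regard $L/V$ as a $\Z[X]$-module, with $X$ acting as conjugation by $y$. It is annihilated by $e$ and by $(X-1)f$. The polynomials $X-1$ and $f$ are comaximal modulo $e$, so $X^M-1\in(e,(X-1)f)$. Hence $y^M$ acts trivially on $L/V$, and therefore also on the central subgroup $V=L'$. The $\ell$th power of such an automorphism is trivial. So $z=y^{eM}$ acts trivially on $L$, as claimed.

Since $x_2=x_1^{-b}x_0^{-a}z$, we obtain $u_1=[x_1,x_0^{-a}]=u_0^a$. That is, $y$ acts on $u_0$ by the exponent $a$. Then
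\[z^e=u_0^au_1^bu_2=u_0^{a+ab+a^2}=u_0^{af(1)}.\]
Under (i) this shows that $\ell$ divides $af(1)$. Under (ii), the element $y$ fixes $z^e$, so $\ell$ divides $(a-1)af(1)$. Both conclusions contradict the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:efficient}]
Let $N=|G/G'|$. By applying Nielsen transformations, we can choose generators $\bar x,\bar y$ of $G$ with $\bar x\in G'$. Then $G'$ is the normal closure of $\bar x$. Let $T$ be the automorphism of $G'$ induced by $\bar y$, and let $f=X^2+bX+a\in\Z[X]$ be a lift of its characteristic polynomial. By Lemma~\ref{lem:multiplicator},
\[G=G'\rtimes_T\Z_N,\qquad H_2(G)\cong\Z_{(e,a-1)},\]
and $af(1)=\det(T)\det(1-T)$ is prime to $e$. The module $G'$ is cyclic of order $e^2$, so it is isomorphic to $\Z[X]/(e,f)$. By the Chinese remainder theorem we may change $b$ by a multiple of $e$ so that~\eqref{eq:primes} holds.

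(a) Let
\[\Gamma=\pres{x,y}{x_1^{-1}x_0x_1=x_0^{e+1},\ \ x_0^ax_1^bx_2=1,\ \ y^N=1}.\]
Then $x\mapsto\bar x$, $y\mapsto\bar y$ maps $\Gamma$ onto $G$. By Lemma~\ref{lem:abelian}(i), $L=\gpres{x_0,x_1}$ has order at most $e^2$. Hence $|\Gamma|\leq e^2N=|G|$ and $\Gamma\cong G$.

(b) Here $a-1$ is prime to $e$. Since $T-1$ is invertible, the centre of $G$ is generated by $\bar y^{\,\mathrm{o}(T)}$. So $N=e^2M$ with $T^M=1$, that is, with $X^M-1\in(e,f)$. Let
\[\Gamma=\pres{x,y}{x_1^{-1}x_0x_1=x_0^{e+1},\ \ x_0^ax_1^bx_2=y^{N/e}}.\]
By Lemmas~\ref{lem:finite} and~\ref{lem:abelian}(ii), $L$ is abelian of order at most $e^3$. Its index is at most $N/e$, so $|\Gamma|\leq|G|$.

The element $\bar z=\bar y^{N/e}$ is central of order $e$ in $G$. Choose $j$ with $jf(1)\equiv1$ mod~$e$, and send $x\mapsto\bar x\bar z^j$ and $y\mapsto\bar y$. The images of the conjugates of $x$ commute and have order dividing $e$, and $x_0^ax_1^bx_2$ is sent to $\bar z^{jf(1)}=\bar z$. So both relations are respected, and $\Gamma$ maps onto $G$. Hence $\Gamma\cong G$.
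\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor:actions}]
By Nakayama's lemma, $\Z_e\oplus\Z_e$ is a cyclic $\Z[T]$-module if and only if $T$ is not scalar modulo any prime divisor of $e$.

Assume 1. As in the preceding proof, $G'$ is the normal closure of one element, so it is a cyclic module. By Lemma~\ref{lem:multiplicator}, $T-1$ is invertible and $H_2(G)\cong\Z_e/(\det(T)-1)$. This group is trivial because the presentation is balanced. So 2 holds.

Assume 2. Then $e$ is odd, since otherwise $\det(T)$ and $\det(T)-1$ could not both be units. The group in 3 is generated by a module generator together with a generator of $\Z_N$, and its derived subgroup is $\Z_e\oplus\Z_e$. Its multiplicator is trivial by Lemma~\ref{lem:multiplicator}, and its centre has order $N/\mathrm{o}(T)$, which is divisible by $e^2$. Theorem~\ref{mainthm:efficient}(b) now gives 3. Clearly 3 implies 1.

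Finally, for every odd $e$ the companion matrix of $X^2-X-1$ satisfies 2.
\end{proof}

\end{document}
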